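\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1} }{\hfill$\Box$\bigskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ex}{ex}

\begin{document}

\title{Tur\'an's theorem inverted, up to half of the vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $t_r(n)$ be the size of the $r$-partite Tur\'an graph of order $n$. Let $F$ be a graph of bounded degree and bandwidth $o(n)$ that can be made $r$-partite by deleting one edge. We prove that for all $r\ge2$:

(A) If $F$ has at most $(1/2-\eps)n$ vertices and its color classes have at most $(1-\eps)n/r$ vertices each, then every graph of large order $n$ with $t_r(n)+1$ edges contains $F$. The constant $1/2$ is best possible for every $r$.

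(B) If $F$ has $\alpha n$ vertices, where $1/2\le\alpha<1$, then every graph of large order $n$ with $(1-4\alpha(1-\alpha)/r+\eps)n^2/2$ edges contains $F$.

The degeneracy of $F$ may in fact grow up to $c\ln n$, with an optimal trade-off against the bandwidth. Thus (A) unites the theorems of Simonovits and Nikiforov on color-critical graphs with an asymptotic form of the theorem of Bollob\'as and Woodall on long cycles, and it extends the latter to all $r$. A stability version is also proved.
\end{abstract}

\section{Introduction}

Write $T_r(n)$ for the $r$-partite Tur\'an graph of order $n$ and $t_r(n)$ for its number of edges. One more edge forces a $K_{r+1}$, and Erd\H os \cite{Erd63} discovered that it forces much more. Following him and Nikiforov \cite{Nik10}, we ask:\medskip

\emph{How large are the graphs that must appear in every graph of order $n$ with more than $t_r(n)$ edges?}\medskip

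Let $K_r^+(s_1,\dots,s_r)$ denote the complete $r$-partite graph with class sizes $s_1,\dots,s_r$, together with one edge inside the first class. Adding an edge to $T_r(n)$ shows that only subgraphs of such graphs can be forced. Two kinds of answers are known.

The first kind applies to all $r$, but to graphs of order $o(n)$. Simonovits \cite{Sim68} proved that every fixed $K_r^+(s,\dots,s)$ is forced when $n$ is large, and Nikiforov \cite{Nik10} let the classes grow:\medskip

\emph{If $c>0$ is small and $n$ is large, then more than $t_r(n)$ edges force a $K_r^+(\lfloor c\ln n\rfloor,\dots,\lfloor c\ln n\rfloor,\lceil n^{1-\sqrt c}\rceil)$.}\medskip

The second kind is sharp at the linear scale, but is confined to $r=2$. Erd\H os \cite{Erd63} found cycles of all lengths up to $cn$, and the right constant is due to Bollob\'as and Woodall (see \cite{Bol78,Woo72}, and \cite{FuGu15} for the extremal graphs):\medskip

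\emph{More than $t_2(n)$ edges force a cycle of every length from $3$ to $n/2$, and $1/2$ cannot be increased.}\medskip

We prove a theorem that spans both ranges, and show that the constant is $1/2$ for every $r$.

Call $F$ a \emph{$(d,b)$-graph} if its vertices can be ordered so that each vertex has at most $d$ earlier neighbors and adjacent vertices are at most $b$ places apart. Call $F$ \emph{$(n,C)$-narrow} if it is a $(d,b)$-graph for some positive integers $d,b$ with
\[
C^d\,b\le n .
\]
Call $F$ \emph{nearly $r$-partite} if it becomes $r$-partite after deleting at most one edge.

\begin{theorem}\label{main}
For all $r\ge2$ and $\eps>0$ there is a $C$ with the following property. If $G$ is a graph of order $n$ with more than $t_r(n)$ edges and $s=\lfloor(1-\eps)n/r\rfloor$, then $G$ contains every $(n,C)$-narrow subgraph of $K_r^+(s,\dots,s)$ of order at most $(1/2-\eps)n$.
\end{theorem}

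Above the Tur\'an density the guaranteed order grows from $n/2$ to $n$ as follows.

\begin{theorem}\label{dense}
For all $r\ge2$ and $\eps>0$ there is a $C$ with the following property. If $1/2\le\alpha<1$ and $G$ is a graph of order $n$ with at least
\[
\Big(1-\frac{4\alpha(1-\alpha)}{r}+\eps\Big)\frac{n^2}{2}
\]
edges, then $G$ contains every $(n,C)$-narrow nearly $r$-partite graph of order at most $\alpha n$.
\end{theorem}

The stability version of Theorem \ref{main} shows that the bound on the color classes is needed only near the Tur\'an graph.

\begin{theorem}\label{stab}
For all $r\ge2$ and $\eps>0$ there are $C$ and $\eta>0$ such that every graph $G$ of order $n$ with at least $(1-1/r-\eta)n^2/2$ edges has one of the following properties:

(i) $G$ contains every $(n,C)$-narrow nearly $r$-partite graph of order at most $(1/2-\eps)n$;

(ii) $G$ can be turned into $T_r(n)$ by adding and deleting at most $\eps n^2$ edges.
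\end{theorem}

Let $P_\ell^{r-1}$ and $C_\ell^{r-1}$ be the $(r-1)$th powers of the path and the cycle of order $\ell$. As usual, $\ex(n,F)$ is the maximum size of an $F$-free graph of order $n$.

\begin{corollary}\label{cor}
Let $r\ge2$ and $\eps>0$.

(i) If $n$ is large, $r<\ell\le(1/2-\eps)n$ and $\ell\equiv1\pmod r$, then $\ex(n,C_\ell^{r-1})=t_r(n)$. For $\ell\ge(1/2+\eps)n$ this equality fails.

(ii) Let $\alpha<1$. If $1/2\le\alpha\le r/(2r-2)$, or if $\alpha=r/(2r-j)$ for an integer $2\le j<r$, then
\[
\ex\big(n,P_{\lfloor\alpha n\rfloor}^{r-1}\big)=\Big(1-\frac{4\alpha(1-\alpha)}{r}+o(1)\Big)\frac{n^2}{2}.
\]
\end{corollary}

\subsubsection*{Remarks}

\begin{itemize}
\item[-] By Corollary \ref{cor}, the constant $1/2$ in Theorem \ref{main} is optimal for every $r$, and Theorem \ref{dense} is optimal on a whole interval of values of $\alpha$.

\item[-] A graph of maximum degree $\Delta$ and bandwidth $b$ is a $(\Delta,b)$-graph. By a lemma of Lee \cite{Lee15}, a $d$-degenerate graph of bandwidth $b$ is a $(5d,\lceil b\log_24b\rceil)$-graph. Nikiforov's graph above is also $(n,C)$-narrow when $c$ is small and $n$ is large: put its big class last. So Theorem \ref{main} contains the quoted form of his result, though without his explicit constants.

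\item[-] The condition $C^db\le n$ is best possible apart from the value of $C$. Indeed, $K_{d,b}$ is a $(d,d+b)$-graph. If $p=1-1/2r$ and $p^d\ge n^{-1/2}$, then the random graph $G(n,p)$ almost surely has more than $t_r(n)$ edges and no $K_{d,b}$ with $b>2p^dn$.

\item[-] For $r\ge3$, Tur\'an numbers of powers of paths have been studied for fixed $\ell$ and large $n$; see \cite{XKXZ22,Yua22}. At the linear scale, the sharp results that we know either assume a large minimum degree \cite{ABH11,BST09,Hng22,Lee15,WaWe26} or ask only for disjoint cliques, as in \cite{ABHP15}. Disjoint cliques do not suffice here: in the example that determines the constant $1/2$, the obstacle is that the cliques cannot be joined to one another.
\end{itemize}

The core of the paper is an exact inequality for weighted graphs. Say that two $r$-cliques of a graph $R$ \emph{touch} if they share $r-1$ vertices. The classes of the equivalence relation generated by touching are the \emph{$r$-components} of $R$. An $r$-component is \emph{full} if one of its members lies in an $(r+1)$-clique. Given a \emph{weighting} $x:V(R)\to[0,\infty)$, set
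\[
|x|=\sum_vx_v,\qquad h_x(v)=\sum_{u:\,uv\notin E(R)}x_u,\qquad q(x)=\sum_vx_vh_x(v),
\]
where the second sum includes $u=v$. For an $r$-component $\cC$, let $\nu(\cC,x)$ be the maximum of $\sum_{K\in\cC}\tau_K$ over all $\tau\ge0$ such that $\sum_{K\ni v}\tau_K\le x_v$ for every vertex $v$.

\begin{theorem}\label{tile}
Let $r\ge2$ and let $x$ be a weighting of a graph $R$. If
\[
2|x|-q(x)>r,
\]
then $R$ has a full $r$-component $\cC$ with $\nu(\cC,x)\ge1/2$.
\end{theorem}

Under the same hypothesis, the theorem of Motzkin and Straus \cite{MoSt65} gives a single $K_{r+1}$. The use of connected packings in a reduced graph goes back to \L uczak \cite{Luc99} and, for triangles, to Allen, B\"ottcher and Hladk\'y \cite{ABH11}.

Section \ref{pre} collects the tools, including an embedding lemma for narrow graphs. All proofs are in Section \ref{pf}.

\section{\label{pre}Preliminary results}

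We write:\smallskip

- $|G|$ and $e(G)$ for the order and the size of a graph $G$;

- $\Gamma(Q)$ for the set of vertices adjacent to all entries of a set or list $Q$;

- $\supp x$ for the set of vertices of positive weight, and $f(x)$ for $2|x|-q(x)$;

- $\mathbf 1$ for the weighting equal to $1$ everywhere; thus $q(\mathbf 1)=|R|^2-2e(R)$;

- $w(K)$ for $\sum_{v\in K}w_v$, and $\langle w,x\rangle$ for $\sum_vw_vx_v$.\medskip

A weighting $w$ \emph{covers} $\cC$ if $w(K)\ge1$ for all $K\in\cC$. By linear programming duality, $\nu(\cC,x)$ is the minimum of $\langle w,x\rangle$ over all covers $w$ of $\cC$.

Two ordered $r$-cliques are \emph{linked} if one can be changed into the other through ordered $r$-cliques, one coordinate at a time. Inside a $K_{r+1}$, three such moves transpose any two coordinates. Hence all orderings of all members of a full $r$-component are linked.

A pair $(A,B)$ of disjoint vertex sets is \emph{$(\mu,\delta)$-dense} if all $A'\subset A$ and $B'\subset B$ with $|A'|\ge\mu|A|$ and $|B'|\ge\mu|B|$ are joined by at least $\delta|A'||B'|$ edges. A \emph{$(\mu,\delta)$-model} of $R$ in $G$ is a family of disjoint \emph{clusters} $V_a\subset V(G)$, $a\in V(R)$, such that $(V_a,V_{a'})$ is $(\mu,\delta)$-dense whenever $aa'\in E(R)$.

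\begin{fact}[\cite{BoNi08}]\label{joint}
For every $r\ge2$ there is a $c_r>0$ such that every graph of sufficiently large order $n$ with more than $t_r(n)$ edges has an edge lying in at least $c_rn^{r-1}$ cliques of order $r+1$.\hfill$\square$
\end{fact}

\begin{fact}[\cite{Erd68,Sim68}]\label{ES}
For all $r\ge2$ and $\eps>0$ there is a $\sigma>0$ such that every $K_{r+1}$-free graph of sufficiently large order $n$ with at least $t_r(n)-\sigma n^2$ edges can be turned into $T_r(n)$ by changing at most $\eps n^2$ edges.\hfill$\square$
\end{fact}

\begin{fact}[\cite{Sze78}]\label{reg}
For $0<\mu\le\delta<1$ there is a $k_0$ such that every graph $G$ of sufficiently large order $n$ contains a $(\mu,\delta)$-model of some graph $R$, where $|R|\le k_0$, the clusters have a common size of at least $(1-\mu)n/|R|$, and all but $4\delta n^2$ edges of $G$ join clusters adjacent in $R$. In particular,
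\[
q(\mathbf 1)/|R|^2\le1-2e(G)/n^2+8\delta .
\]
\hfill$\square$
\end{fact}

The next fact is the usual greedy embedding. It holds because each neighbor of $p$ rules out fewer than $\mu|V_{a(p)}|$ choices.

\begin{fact}\label{greedy}
Let $(V_a)$ be a $(\mu,\delta)$-model of $R$, and let $p\mapsto a(p)$ be a homomorphism to $R$ from a graph $P$ of maximum degree at most $D$. Give each $p$ a set of at least $\theta|V_{a(p)}|$ candidates in $V_{a(p)}$, where $2D\mu\le\theta\delta^D$. Map the vertices of $P$ one by one to candidates, each time restricting the candidates of the unmapped neighbors to the neighborhood of the new image. Then at every step there are at least $\theta\delta^D|V_{a(p)}|/2$ choices for the current vertex $p$ under which each of these neighbors keeps at least a $\delta$-fraction of its candidates, provided all earlier choices were of this kind.\hfill$\square$
\end{fact}

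We shall also need a counting version of Nikiforov's blow-up theorem \cite{Nik08}. Let $G$ have order $n$, and let $P$ be a graph on $\{1,\dots,h\}$. A \emph{system} in $(A_1,\dots,A_h)$ is a sequence of lists $X_i\in A_i^m$, where $A_i\subset V(G)$. A \emph{transversal} is obtained by choosing one position in each list. The system is \emph{complete} if all its transversals are homomorphisms from $P$ to $G$. The \emph{density} of a set of systems is its size divided by $n^{hm}$.

\begin{lemma}\label{count}
Let $\mathcal T$ be a set of homomorphisms from $P$ to $G$, and let $\mathcal L$ be a set of systems in $(A_1,\dots,A_h)$ of density $e^{-B}$. Suppose that a random transversal of a random member of $\mathcal L$ lies in $\mathcal T$ with probability at least $\rho>0$. Then the complete systems in $(A_1,\dots,A_h)$ with at least a $\rho/4$-fraction of their transversals in $\mathcal T$ have density at least $\exp(-8\rho^{-2}(B+h^2m^2+1))$.
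\end{lemma}

Our proof of Lemma \ref{count} is an entropy form of the pattern-copying argument of Mubayi \cite{Mub26}. It is used to prove the following embedding lemma.

\begin{lemma}\label{embed}
Let $r\ge2$, $k\ge1$, $0<\delta\le1/4$ and $\mu=\delta^{4r+1}/40r$. There is a $C_0$ for which the following holds. Let $G$ be a graph of order $n$ containing a $(\mu,\delta)$-model of $R$ with all clusters of size at least $n/k$. Let $F$ be a properly $r$-colored $(d,b)$-graph whose ordering is cut into intervals $I_1,\dots,I_J$ of length $N$, where
\[
C_0b\le N\le n/C_0^d .
\]
Let $Q_1,\dots,Q_J$ be mutually linked ordered $r$-cliques of $R$, and assign the vertices of color $i$ in $I_j$ to the $i$th cluster of $Q_j$. If each cluster $V_a$ is assigned at most $(1-\delta)|V_a|$ vertices, then $F$ has an embedding into the union of the clusters that sends the second half of every interval to the assigned clusters.
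\end{lemma}

The proof uses dependent random choice \cite{FoSu11}. Renewing the random choice along a bandwidth ordering, and controlling a random greedy embedding by moments of common neighborhoods, are ideas of Lee \cite{Lee15,Lee17}.

\section{\label{pf}Proofs}

Theorem \ref{tile} rests on two lemmas. The first attaches an $r$-component to each weighting, in a way that does not change when the weighting moves continuously.

\begin{lemma}\label{label}
Let $0<c<1/r$, and let $\Omega$ be the set of weightings $x$ of $R$ with $q(x)<c|x|^2$. There is a locally constant map $x\mapsto\cC(x)$ from $\Omega$ to the full $r$-components of $R$ such that $\supp x$ contains a member of $\cC(x)$.
\end{lemma}

\begin{proof}
Call a nonempty set $S\subset V(R)$ \emph{ample} if any at most $r$ vertices of $S$ have a common neighbor in $S$. In an ample set, every clique of order at most $r$ extends to an $(r+1)$-clique. Moreover, all $r$-cliques of an ample set lie in one $r$-component. This is trivial for $r=1$. For $r\ge2$, induction applied to $S\cap\Gamma(v)$ shows that the $r$-cliques of $S$ through a vertex $v$ lie in one component. Adjacent vertices give the same component, since they lie in a common $r$-clique, and any two vertices have a common neighbor. So each ample set determines a full $r$-component.

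Put $k=|R|$ and $g(x)=c|x|^2-q(x)$. Define a continuous map $\Theta$ on weightings by
\[
\Theta(x)_v=\max\Big\{0,\ x_v-\frac1k\max\{0,h_x(v)-c|x|\}\Big\}.
\]
With $u=x-\Theta(x)\ge0$ we have
\[
g(\Theta(x))-g(x)=2\sum_vu_v\big(h_x(v)-c|x|\big)+g(u)\ge2k\sum_vu_v^2-|u|^2\ge0 .
\]
Hence, for $x\in\Omega$, the iterates $\Theta^i(x)$ decrease to a fixed point $x^*$ with $g(x^*)>0$. In particular $x^*\ne0$, and $h_{x^*}\le c|x^*|$ on $\supp x^*$. Set
\[
S(x)=\{v:h_{x^*}(v)<|x^*|/r\}\supset\supp x^* .
\]
Any $r$ vertices of $S(x)$ have a common neighbor in $\supp x^*$. Thus both sets are ample and determine the same component, which we call $\cC(x)$. Since $\supp x^*\subset\supp x$, it remains to prove local constancy.

If $v\notin S(x)$, then $x_v^*=0$ and $h_{x^*}(v)-c|x^*|>0$. Therefore $x^*$ has an open neighborhood $O$ such that $\supp\Theta(z)\subset S(x)$ for all $z\in O$. Choose $i$ with $\Theta^i(x)\in O$. If $y\in\Omega$ is close enough to $x$, then $\Theta^i(y)\in O$, and so $\supp y^*\subset S(x)$. Any $r$-clique in $\supp y^*$ now belongs to both $\cC(y)$ and $\cC(x)$, so these components coincide.
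\end{proof}

The second lemma is an exchange argument that never leaves a component.

\begin{lemma}\label{swap}
Let $w$ cover an $r$-component $\cC$, and let $z$ be a weighting whose support contains a member of $\cC$. Suppose that $\lambda\ge0$, $0\le\eta\le1/2$,
\[
h_z(v)+\lambda w_v\le1\ \text{ for all }v\in\supp z,\qquad\text{and}\qquad|z|+\lambda\langle w,z\rangle\ge r-\eta .
\]
Then $\langle w,z\rangle\ge1/2-\eta$.
\end{lemma}

\begin{proof}
Among the members of $\cC$ contained in $\supp z$, choose $K$ with $w(K)$ minimal. Put $W=\langle w,z\rangle$ and $w_0=\max_{v\in K}w_v$. Split $\supp z$ into the following sets:

- $M_0$, the vertices adjacent to all of $K$;

- $M_v$ for $v\in K$, the vertices whose only nonneighbor in $K$ is $v$ (so $v\in M_v$);

- $M_2$, the remaining vertices.

\noindent Let $m_0,m_v,m_2$ be their $z$-weights. A vertex of $M_0\cup M_v$ can replace $v$ in $K$, and the result is again in $\cC$. By minimality, $w\ge w_v$ on $M_v$ and $w\ge w_0$ on $M_0$. Hence
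\begin{equation}\label{s1}
W\ge w_0m_0+\sum_{v\in K}w_vm_v .
\end{equation}
Counting nonneighbors, we get $m_v\le h_z(v)\le1$ and
\[
2m_2+\sum_{v\in K}m_v\le\sum_{v\in K}h_z(v)\le\sum_{v\in K}(1-\lambda w_v).
\]
Substituting this bound on $m_2$ in $m_0+\sum_vm_v+m_2+\lambda W\ge r-\eta$ gives
\begin{equation}\label{s2}
m_0+\lambda W\ge\frac12\sum_{v\in K}(1-m_v+\lambda w_v)-\eta .
\end{equation}
By (\ref{s1}) and (\ref{s2}),
\begin{align*}
(1+\lambda w_0)W&\ge w_0(m_0+\lambda W)+\sum_{v\in K}w_vm_v\\
&\ge\frac12\sum_{v\in K}\big(w_0(1-m_v)+2w_vm_v+\lambda w_0w_v\big)-\eta w_0\\
&\ge\frac12(1+\lambda w_0)\,w(K)-\eta w_0 ,
\end{align*}
where the last step uses $w_0\ge w_v$ and $m_v\le1$. As $w_0\le w(K)$, we obtain $W\ge(1/2-\eta)w(K)\ge1/2-\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tile}]
Put $\rho=f(x)>r$ and fix $c$ with $1/\rho<c<1/r$. The set of weightings $z$ with $f(z)\ge\rho$ is compact, since $q(z)\ge|z|^2/|R|$. It lies in the set $\Omega$ of Lemma \ref{label}, since on it $q(z)\le2|z|-\rho\le|z|^2/\rho$. Let $\cC=\cC(x)$. By local constancy, the set
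\[
\Lambda=\{z:f(z)\ge\rho,\ \cC(z)=\cC\}
\]
is compact and is relatively open in $\{z:f(z)\ge\rho\}$.

Let $w$ be any cover of $\cC$, and let $z$ minimize $\langle w,z\rangle$ over $\Lambda$. The support of $z$ contains a member of $\cC$, so $w$ does not vanish identically on it. No direction supported on $\supp z$ can strictly increase $f$ and strictly decrease $\langle w,\cdot\rangle$ to first order, for a short step in that direction would stay in $\Lambda$. Hence, on $\supp z$, the gradient $2(1-h_z)$ of $f$ is a nonnegative multiple of $w$. That is, for some $\lambda\ge0$,
\[
h_z(v)+\lambda w_v=1\qquad(v\in\supp z).
\]
It follows that $|z|+\lambda\langle w,z\rangle=\sum_vz_v(2-h_z(v))=f(z)>r$. Lemma \ref{swap} gives $\langle w,x\rangle\ge\langle w,z\rangle\ge1/2$, and duality completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{count}]
For a random system $X$, put $D(X)=hm\ln n-H(X)\ge0$, where $H$ is the entropy. To \emph{copy position $a$ in list $i$}, keep the other lists $X_{-i}$ and replace $X_i$ by $m$ conditionally independent samples from the law of its $a$th entry $X_{i,a}$ given $X_{-i}$. The result has entropy $H(X_{-i})+mH(X_{i,a}\mid X_{-i})$. By subadditivity, the average of this over $a$ is at least $H(X)$.

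For $\mathbf a=(a_1,\dots,a_h)$, let $X^{\mathbf a}$ be obtained by copying position $a_i$ in list $i$ for $i=1,\dots,h$ in turn. Then $D(X^{\mathbf a})\le D(X)$ on average over $\mathbf a$. Also, every transversal of $X^{\mathbf a}$ has the law of the transversal $\mathbf a$ of $X$.

Now take $X$ uniform in $\mathcal L$. Let $\pi$ record which pairs of positions hold adjacent vertices, and let $X_\pi$ be $X$ conditioned on $\pi$. On average over $\pi$,
\[
D(X_\pi)\le B':=B+h^2m^2 .
\]
Let $p(\pi,\mathbf a)$ be the probability that the transversal $\mathbf a$ of $X_\pi$ lies in $\mathcal T$. Its mean is at least $\rho$, so it is at least $\rho/2$ with probability at least $\rho/2$. Hence for some $\pi$ and $\mathbf a$ we have $p(\pi,\mathbf a)\ge\rho/2$, and $Y=(X_\pi)^{\mathbf a}$ satisfies $D(Y)\le2B'/\rho$.

Since $\pi$ determines whether the transversal $\mathbf a$ is a homomorphism, $Y$ is always a complete system in $(A_1,\dots,A_h)$. With probability at least $\rho/4$, at least a $\rho/4$-fraction of its transversals lie in $\mathcal T$. If $\beta$ is the density to be estimated, it follows that $D(Y)\ge(\rho/4)\ln(1/\beta)-\ln2$, which gives the assertion.
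\end{proof}

\begin{proof}[Proof of Lemma \ref{embed}]
By squaring $C_0$ at the end, we may assume that $d\ge2$. Put $m=4d$ and $L=k^r+5$. All constants below depend only on $r,\delta,k$, and $C_0$ is large compared to them. Note that $n\ge C_0^d$ and $JN\le n$. For $U,W\subset V(G)$ and an integer $g\ge0$, set
\[
\Phi_g(U,W)=\frac1{n^g}\sum_{Q\in W^g}\Big(\frac{n}{|U\cap\Gamma(Q)|}\Big)^m .
\]
If $T$ is a uniformly random list of $m$ vertices of $G$, then
\begin{equation}\label{drc}
\E\big[\mathbf 1_{T\subset U}\,\Phi_g(U,\Gamma(T))\big]\le1,
\end{equation}
because a given $Q$ contributes only when $T\subset U\cap\Gamma(Q)$.

We embed $F$ in order. The objects in (a)--(d) that belong to $I_j$ are chosen just before $I_j$ is embedded, as functions of what has happened so far.\medskip

\emph{(a) Bins.} Generation $j$ consists of one \emph{bin} of size $\lfloor\delta|V_a|/4\rfloor$ in each cluster $V_a$. It will be used only for $I_j$ and $I_{j+1}$. Generation $1$ is chosen at the outset. Generation $j+1$ is chosen just before $I_j$, among the unused vertices outside generations $j-1$ and $j$.

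At most $(L+2)b$ vertices of each interval will miss their assigned clusters, and $J(L+2)b\le\delta n/4k$. So each $V_a$ always has at least $3\delta|V_a|/4$ unused vertices, and the bins can be chosen.\medskip

\emph{(b) Anchors for $I_j$.} Let $A_i$ and $A_i'$ be the bins of generations $j$ and $j+1$ in the $i$th cluster of $Q_j$. Call a clique $(u_1,\dots,u_r)$ with $u_i\in A_i$ \emph{extendable} if, for each $i$, the common neighbors of its other $r-1$ vertices make up at least a $\delta^r$-fraction of each of $A_i$ and $A_i'$.

Consider the tuples $(v_1,\dots,v_r,u_1,\dots,u_r)$ with $v_i,u_i\in A_i$. A constant fraction of them have $(u_1,\dots,u_r)$ extendable and all entries with different indices adjacent. This follows from Fact \ref{greedy} with $D=4r$ and $\theta=\delta/5$, using $2r$ extra vertices that are never mapped and have candidate sets $A_i$ and $A_i'$.

Apply Lemma \ref{count} with $\mathcal L$ the set of all systems in these bins. We get a set $\mathcal S$ of complete systems $(T,T')=(T_1,\dots,T_r,T_1',\dots,T_r')$, of density $\beta\ge e^{-O(m^2)}$, in each of which a constant fraction of the transversals of $T'$ are extendable cliques. Put
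\[
U_i=A_i\cap\bigcap_{i'\ne i}\Gamma(T_{i'}),\qquad W_i=\Gamma(T_i).
\]
The systems $T$ for which $\{T':(T,T')\in\mathcal S\}$ has density at least $\beta/2$ have density at least $\beta/2$, and they satisfy $T_i\subset U_i$. By (\ref{drc}), applied with the other lists fixed, we can choose one of them so that
\begin{equation}\label{hub}
\Phi_g(U_i,W_i)\le\frac{2r(rm+1)}{\beta}\le e^{O(m^2)}\qquad(1\le i\le r,\ 0\le g\le rm).
\end{equation}
Its lists $T_i$ are the \emph{anchors} of $I_j$, and the systems $T'$ with $(T,T')\in\mathcal S$ are their \emph{extensions}. Every extension is a system in $(U_1,\dots,U_r)$. Note that the constants here do not depend on $j$.\medskip

\emph{(c) The passage from $I_{j-1}$ to $I_j$.} For $j\ge2$, take ordered $r$-cliques $Q^0,\dots,Q^L$ of $R$ such that the first three equal $Q_{j-1}$, the last three equal $Q_j$, and consecutive ones differ in at most one coordinate. Let $P$ be the graph on the pairs $(l,i)$, $0\le l\le L$, $1\le i\le r$, in which $(l,i)$ and $(l',i')$ are adjacent if $|l-l'|\le1$ and $i\ne i'$. We call $l$ the layer of $(l,i)$. Sending $(l,i)$ to the $i$th vertex of $Q^l$ is a homomorphism from $P$ to $R$. For $p=(l,i)$, let $A_p$ be the bin in the corresponding cluster, of generation $j-1$ if $l\le1$ and of generation $j$ otherwise.

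In layers $0$ and $L$, let the lists $T_p$ be the anchors of $I_{j-1}$ and $I_j$. Call a choice of lists $T_p\in A_p^m$ for the other layers \emph{admissible} if the whole system is complete for $P$. We claim that the admissible choices have density $e^{-O(m^2)}$.

Let $\mathcal L$ consist of the choices with an extension of the old anchors in layer $1$, an extension of the new anchors in layer $L-1$, and arbitrary lists from the bins in between. It has density $e^{-O(m^2)}$. With constant probability, a random transversal of a random member has extendable cliques in layers $1$ and $L-1$. Given these two cliques, it is a homomorphism on layers $1,\dots,L-1$ with constant probability, by Fact \ref{greedy} with $D=3r$ and $\theta=\delta^{r+1}/5$. Now apply Lemma \ref{count} to layers $1,\dots,L-1$, with the old and the new sets $U_i$ as the ground sets in layers $1$ and $L-1$. This proves the claim.

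For $p\in V(P)$, put
\[
U_p=A_p\cap\bigcap_{p':\,pp'\in E(P)}\Gamma(T_{p'}),\qquad W_p=\Gamma(T_p).
\]
Choose the lists of layers $1,\dots,L-1$ uniformly from $V(G)^m$, let $g\le d$, and consider the mean of $\mathbf 1_{\rm admissible}\,\Phi_g(U_p,W_p)$. For $p$ in these layers it is at most $1$, by (\ref{drc}). If $p=(0,i)$ or $p=(L,i)$, then $U_p$ is the intersection of the corresponding $U_i$ with the common neighborhood of $r-1$ random lists, and admissibility puts these lists in $W_i$. So the mean is at most $\Phi_{g+(r-1)m}(U_i,W_i)$, which is bounded by (\ref{hub}). We can therefore fix an admissible choice with $\Phi_g(U_p,W_p)\le e^{O(m^2)}$ for all $p$ and all $g\le d$.\medskip

\emph{(d) Targets.} We give each vertex $x$ of $F$ a pair $(U_x,W_x)$. Let $x$ have color $i$. For $j\ge2$, cut the first $(L+2)b\le N/2$ vertices of $I_j$ into blocks of length $b$, numbered $-1,0,\dots,L$. If $x$ is in block $-1$, it gets the pair $(U_i,W_i)$ of $I_{j-1}$. If $x$ is in block $l\ge0$, it gets $(U_{(l,i)},W_{(l,i)})$. Every other $x$, including all of $I_1$, gets the pair $(U_i,W_i)$ of its own interval. Then:

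- the pair of $x$ is fixed before $x$ or any of its earlier neighbors is embedded;

- $U_x$ lies in one bin, and $U_y\subset W_x$ for every neighbor $y$ of $x$;

- $\Phi_g(U_x,W_x)\le M$ for all $g\le d$, where $M=e^{O(m^2)}$ is a fixed number, $M\ge1$.\medskip

\emph{(e) The embedding.} When a bin is created, arrange it in a uniformly random order, which is revealed only as it is read. Let $E_x$ be the set of earlier neighbors of $x$, and let $\varphi$ be the map built so far. When $x$ is reached, put
\[
Y_x=U_x\cap\Gamma(\varphi(E_x)).
\]
If more than half of $Y_x$ has already been read in the bin of $x$, halt. Otherwise, continue reading that bin until a member of $Y_x$ appears, and let it be $\varphi(x)$. If the process never halts, $\varphi$ is the required embedding.

By (d), $(n/|Y_x|)^m\le Mn^d$, and so $|Y_x|\ge\sqrt n$. Also, $Y_x$ has the form $A\cap\Gamma(Q)$, where $A$ is its bin and $|Q|\le4rm$. By Hoeffding's inequality, a given subset of $A$ of size at least $\sqrt n$ has more than half of its members in the first quarter of $A$ with probability at most $e^{-\sqrt n/8}$. As $m\le4\ln n$, the union bound shows that with probability at least $3/4$ this happens for no bin and no such set $A\cap\Gamma(Q)$. It thus suffices to show that, with probability at least $1/2$, no bin is read beyond its first quarter.

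Put $\omega_x=n/|Y_x|$ if $x$ is reached, and $\omega_x=0$ otherwise. We prove by induction along the ordering that
\begin{equation}\label{mom}
\E\,\omega_x^d\le2^dM .
\end{equation}
Given the past, a vertex $y$ is sent to any prescribed vertex with probability at most $2\omega_y/n$. Condition on the history up to the moment when $(U_x,W_x)$ is fixed, and let $g=|E_x|$. Treating the members of $E_x$ from last to first, we find that for each $Q\in W_x^g$,
\[
\E\Big[\mathbf 1_{\varphi(E_x)=Q}\prod_{y\in E_x}\omega_y^{-1}\Big]\le(2/n)^g .
\]
Multiply by $(n/|U_x\cap\Gamma(Q)|)^{2d}$ and sum over $Q$. Since $2d\le m$, we get
\[
\E\Big[\omega_x^{2d}\prod_{y\in E_x}\omega_y^{-1}\Big]\le2^dM,
\]
the integrand being $0$ if $x$ is not reached. By H\"older's inequality and the induction hypothesis, also $\E\prod_{y\in E_x}\omega_y\le2^dM$. The Cauchy--Schwarz inequality now gives (\ref{mom}).

Given the past, the number of vertices read for $x$ is dominated by a geometric variable with mean $2\omega_x$. By (\ref{mom}), its second moment is at most $8\,\E\,\omega_x^2\le32M^{2/d}=e^{O(d)}$. Each generation serves at most $2N$ vertices, so the number of vertices read in it has second moment at most $N^2e^{O(d)}$. A quarter of a bin has at least $\delta n/25k$ vertices. By Markov's inequality, some bin is read beyond its first quarter with probability at most
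\[
JN^2e^{O(d)}/n^2\le e^{O(d)}N/n\le e^{O(d)}C_0^{-d}<1/2 ,
\]
as required.
\end{proof}

Next we pass from a packing in the reduced graph to an embedding.

\begin{lemma}\label{transfer}
Let $r,\delta,\mu$ be as in Lemma \ref{embed}. There is a $C$ for which the following holds. Let $G$ be a graph of order $n$, and let $R$ be given by Fact \ref{reg} with parameters $\delta^2\mu/2$ and $\delta$. Suppose that $\alpha\ge1/4$ and that $R$ has a full $r$-component $\cC$ with $\nu(\cC,\mathbf 1)\ge\alpha|R|/r$. Then $G$ contains every $(n,C)$-narrow nearly $r$-partite graph $F$ of order at most $(1-3\delta)\alpha n$.
\end{lemma}

\begin{proof}
Narrowness implies $n\ge C$, so $n$ is large. Let $V_0,\dots,V_r$ be the clusters of an $(r+1)$-clique whose $r$-subsets lie in $\cC$. By Fact \ref{greedy}, there are adjacent vertices $u\in V_0$ and $v\in V_1$, and sets $A_i\subset V_i\cap\Gamma(\{u,v\})$ of size $\lfloor\delta^2|V_i|\rfloor$ for $2\le i\le r$.

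Remove $u$, $v$ and the sets $A_i$ from their clusters, and make each $A_i$ a new cluster, a twin of $V_i$. We obtain a $(\mu,\delta)$-model of an enlarged graph. Its old clusters have size at least $(1-\delta)n/|R|$, and all its clusters have size at least $n/k$, where $k=\lceil3k_0/\delta^2\rceil$. The ordered clique $Q^*=(V_1,A_2,\dots,A_r)$ is linked to all orderings of all members of $\cC$.

Let $C_0$ be given by Lemma \ref{embed}, take $C_1\ge C_0$ large, and put $C=2C_1^2$. Let $F$ be a $(d,b)$-graph with $C^db\le n$, and put $N=\lfloor n/C_1^d\rfloor\ge C_1b$. Color $F$ with $r$ colors so that at most one edge $xy$ is monochromatic, with color $1$. The vertices $x,y$ and all their neighbors lie within $3b+1$ consecutive places. Add at most $2N$ isolated vertices at the ends of the ordering, so that it splits into intervals of length $N$ and these places lie in the second half of one interval. Give that interval the clique $Q^*$.

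Let $\tau$ attain $\nu(\cC,\mathbf 1)$. For every other interval, independently choose $K\in\cC$ with probability proportional to $\tau_K$, and order $K$ uniformly at random. A vertex of such an interval is assigned to a given old cluster with probability at most $1/(\alpha|R|)$. The number of vertices assigned to that cluster therefore has mean at most $(1-3\delta)n/|R|+9N$ and variance at most $2nN$. As $C_1$ is large, Chebyshev's inequality gives a choice in which all these numbers are at most $(1-2\delta)n/|R|$. Each new cluster is assigned at most $N$ vertices.

Lemma \ref{embed} now embeds $F-xy$ so that $u$ and $v$ are unused and all other neighbors of $x$ and $y$ go to $A_2\cup\dots\cup A_r$. Moving $x$ to $u$ and $y$ to $v$ gives a copy of $F$. If there is no monochromatic edge, we simply do not use $Q^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
We may assume that $\eps<1$. Put $\delta=\eps/30$ and $\alpha'=\alpha+\eps/10$, and take $R$ as in Lemma \ref{transfer}. Then
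\[
y:=\frac{q(\mathbf 1)}{|R|^2}\le\frac{4\alpha(1-\alpha)}r-\eps+8\delta<\frac{4\alpha'(1-\alpha')}r .
\]
Let $x$ be the constant weighting with $|x|=r/2\alpha'$. We have
\[
f(x)=\frac r{\alpha'}-\frac{r^2y}{4\alpha'^2}>r .
\]
By Theorem \ref{tile}, some full $r$-component $\cC$ has $\nu(\cC,x)\ge1/2$, that is, $\nu(\cC,\mathbf 1)\ge\alpha'|R|/r$. Since $(1-3\delta)\alpha'\ge\alpha$, Lemma \ref{transfer} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
Let $\sigma>0$ be small in terms of $r$ and $\eps$, put $\eta=\delta=\sigma^2/10r^2$, and take $R$ as in Lemma \ref{transfer}. Let $x$ be the constant weighting with $|x|=r$. By Fact \ref{reg},
\[
f(x)\ge2r-r^2(1/r+\eta+8\delta)>r-\sigma^2 .
\]
By Lemma \ref{transfer}, property (i) holds if some full $r$-component $\cC$ satisfies
\begin{equation}\label{goal}
\nu(\cC,x)\ge1/2-(r+1)\sigma .
\end{equation}
Let $B=\{v:h_x(v)>1+\sigma\}$.

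Suppose first that $B$ has weight at least $\sigma$. Take a weighting $u\le x$ supported on $B$ with $|u|=\sigma$. Then
\[
f(x-u)=f(x)+2\sum_vu_v(h_x(v)-1)-q(u)\ge f(x)+\sigma^2>r,
\]
and Theorem \ref{tile}, applied to $x-u$, gives (\ref{goal}).

Suppose now that $B$ has weight less than $\sigma$. Let $z=x/(1+\sigma)$ outside $B$ and $z=0$ on $B$. Then $h_z\le1$ on $\supp z$, and $|z|\ge r-(r+1)\sigma$. By Lemma \ref{swap} with $\lambda=0$ and duality, every $r$-component with a member outside $B$ satisfies (\ref{goal}). So we are done if $R-B$ contains a $K_{r+1}$.

Otherwise, the edges of $G$ that join clusters adjacent in $R-B$ form a $K_{r+1}$-free graph. It contains all but $(4\delta+\sigma/r)n^2$ edges of $G$. As $\sigma$ is small, Fact \ref{ES} gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\eps<1/2$. Put $\delta=\eps/4$, let $\mu$ be as in Lemma \ref{embed}, and set
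\[
\theta=\frac{\min\{c_r,\delta\}}{2r},\qquad\eps'=\frac{(\mu\theta)^2}{8}.
\]
By Theorem \ref{stab} with $\eps'$ in place of $\eps$, we may assume that $G$ differs in at most $\eps'n^2$ edges from a Tur\'an graph with classes $V_1,\dots,V_r$.

Let $uv$ be the edge given by Fact \ref{joint}. The set $\Gamma(\{u,v\})$ contains at least $c_rn^{r-1}$ cliques of order $r-1$. At most $\eps'n^{r-1}\le c_rn^{r-1}/2$ of them have an edge inside a class. Hence, after renumbering, at least $c_rn^{r-1}/2r$ of them have one vertex in each of $V_2,\dots,V_r$. So there are sets $A_i\subset V_i\cap\Gamma(\{u,v\})$ of size $\lfloor\theta n\rfloor$ for $2\le i\le r$.

As in Lemma \ref{transfer}, remove $u$, $v$ and the $A_i$ from the classes, and make each $A_i$ a new cluster, a twin of $V_i$. Any two sets of size at least $\mu\theta n/2$ from different classes have density at least $1/2$, so we have a $(\mu,\delta)$-model. Its old clusters have size at least $(1-\delta)n/r$.

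Color $F$ by the classes of $K_r^+(s,\dots,s)$, and pad it and cut it into intervals of length $N$ exactly as in Lemma \ref{transfer}. Give the clique $(V_1,A_2,\dots,A_r)$ to the interval containing the monochromatic edge $xy$, if there is one, and give $(V_1,\dots,V_r)$ to all other intervals. Each $V_i$ is assigned at most $s+2N\le(1-\delta)^2n/r$ vertices, and each $A_i$ at most $N$. Lemma \ref{embed} embeds $F-xy$, and moving $x$ and $y$ to $u$ and $v$ gives a copy of $F$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Both $P_\ell^{r-1}$ and $C_\ell^{r-1}$ are $(2r,2r)$-graphs, and the former is $r$-partite. If $\ell\equiv1\pmod r$, color the vertices $0,\dots,\ell-1$ of the latter by their residues modulo $r$. Only the edge joining $0$ and $\ell-1$ is monochromatic. On the other hand, this graph is not $r$-partite, as its independence number is $\lfloor\ell/r\rfloor$. So Theorem \ref{main} gives the equality in (i), and Theorem \ref{dense} gives the upper bound in (ii).

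For the remaining assertions, take $r-2$ independent sets and two cliques $A,B$ with $|A|\ge|B|$, all disjoint. Join any two of these $r$ sets completely, except $A$ and $B$. Every $r$-clique has at least two vertices in one of $A,B$ and none in the other, and touching $r$-cliques use the same one. Hence a copy of $P_\ell^{r-1}$ has $\ell\le r(|A|/2+1)$.

First, start with $T_r(n)$ and replace two classes, of total size $a$, by such cliques with $|A|=\lceil a/2+\sqrt a\rceil$ and $|B|=a-|A|$. The cliques have more than $a^2/4$ edges together, so the graph has more than $t_r(n)$ edges. Yet it contains $P_\ell^{r-1}$ only for $\ell\le n/2+O(\sqrt n)$. This completes the proof of (i).

Next, let $1/2\le\alpha\le r/(2r-2)$ and $c=2\alpha/r$. Give $A$ and each independent set $cn$ vertices, and put the remaining $(1-(r-1)c)n\le cn$ vertices in $B$. Then $\ell\le\alpha n+O(1)$, and the proportion of nonadjacent pairs tends to
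\[
(r-2)c^2+2c\big(1-(r-1)c\big)=4\alpha(1-\alpha)/r .
\]

Finally, let $\alpha=r/(2r-j)$. Take a clique of order $j\alpha n/r$ and $r-j$ independent sets of size $2\alpha n/r$, all completely joined. Every $r$-clique has at least $j$ vertices in the first set, so again $\ell\le\alpha n+O(1)$. The proportion of nonadjacent pairs tends to $4(r-j)\alpha^2/r^2=4\alpha(1-\alpha)/r$.

In the last two constructions, leaving a bounded number of vertices isolated absorbs the term $O(1)$. This proves (ii).
\end{proof}

\subsubsection*{Concluding remark}

We have not determined $\ex(n,P_{\lfloor\alpha n\rfloor}^{r-1})$ for the values of $\alpha$ outside Corollary \ref{cor}. For $\alpha<1/2$ the extremal density is below the Tur\'an density $1-1/r$, where Lemma \ref{label} no longer applies, and a different way of choosing the component is needed.

\end{document}
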